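\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem*{notation}{Notation}

\title[Bogomolov--Sommese vanishing with arbitrary boundary]
{Bogomolov--Sommese vanishing with arbitrary boundary in positive characteristic}
\author{Claude}
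\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that almost all reductions modulo $p$ of a smooth variety of Fano type
satisfy Bogomolov--Sommese vanishing for every simple normal crossing boundary at once.
In every characteristic, we prove the same for smooth toric varieties, for complete
intersections in them with boundary cut out from the ambient variety, and for
one-forms on all smooth projective $F$-split varieties.
\end{abstract}

\maketitle

\section{Introduction}

A line bundle inside a sheaf of logarithmic forms on a complex projective variety
cannot be very positive. The precise bound is due to Bogomolov \cite{Bog} and Sommese
\cite{ShS}, and to Graf in the following generality.

\begin{thm}[{\cite[Corollary 1.3]{Gra}}]\label{BS0}
Let $(X,\Delta)$ be a complex projective log canonical pair with $\Delta$ reduced, and
let $D$ be a Weil divisor. If $\sO_X(D)\subset\Omega_X^{[i]}(\log\Delta)$, then
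$\kappa(X,D)\le i$.
\end{thm}

We say that a projective log smooth pair $(X,\Delta)$ \emph{satisfies
Bogomolov--Sommese vanishing} if
\[
H^0(X,\Omega^i_X(\log\Delta)\otimes\sO_X(-D))=0
\]
for all $i\ge0$ and all divisors $D$ with $\kappa(X,D)>i$. In characteristic $p>0$ this
can fail for a surface without boundary that lifts to the Witt vectors
\cite[Example 1]{Lan15}. It can also fail for a rational surface with boundary
\cite[Proposition 11.1]{Lan19}. Kawakami proposed Frobenius splitting as a remedy.

\begin{ques}[{\cite[Question 1.2]{Kaw21}}]\label{Q}
Is Bogomolov--Sommese vanishing true on every smooth projective $F$-split variety?
\end{ques}

For $\Delta=0$, he treated $F$-split surfaces, and one-forms on globally $F$-regular
threefolds with $p>3$. The case $\Delta=0$ is now settled in all dimensions by the
generic nefness theorem of Jovinelly, Lehmann and Riedl \cite{JLR}. With a boundary,
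the vanishing is known for one-forms when $D$ is nef and big \cite{Kaw21}. For ample
$D$ it is a case of Akizuki--Nakano vanishing (see \cite{Pet} and \cite{IY}). Related
results on surface pairs and on reflexive forms are in \cite{Kaw22} and \cite{Kaw26}.

A boundary changes the nature of the problem. It need not be compatible with any
splitting, and $K_X+\Delta$ may be ample, so the slope bound of \cite{JLR} has no
analogue for $\Omega_X(\log\Delta)$. The method of Deligne and Illusie applies to a big
divisor $D$ only after one resolves the union of $\Delta$ with the support of a Kodaira
decomposition of $D$. There is no apparent reason for that resolution to lift modulo
$p^2$.

Our main theorem answers Question \ref{Q}, in all dimensions and degrees and for all
simple normal crossing boundaries, for the general reductions of a variety of Fano
type. These reductions are globally $F$-regular by \cite{SS}.

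\begin{thm}[Theorem \ref{main}]\label{A}
Let $X$ be a smooth complex projective variety of Fano type, and let
$\mathcal X\to\Spec R$ be a model of $X$ over a finitely generated subring
$R\subset\C$. Then there is a dense open subset $U\subset\Spec R$ with the following
property. For every geometric point $s$ of $U$ of positive characteristic and every
simple normal crossing divisor $\Delta$ on $X_s$, the pair $(X_s,\Delta)$ satisfies
Bogomolov--Sommese vanishing.
\end{thm}

The point is that $U$ depends on neither $\Delta$ nor $D$. Their degrees may be
arbitrarily large compared with $p$, so the theorem cannot be obtained by reducing
Theorem \ref{BS0} modulo $p$. The next two theorems hold in every characteristic $p>0$.

\begin{thm}[Theorem \ref{ci}]\label{B}
Let $Z$ be a smooth projective variety whose tangent bundle is generated by global
sections on a dense open subset $Z^\circ$, for example a toric variety, a flag variety
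or an abelian variety. Then $(Z,\Delta)$ satisfies Bogomolov--Sommese vanishing for
every simple normal crossing divisor $\Delta$.

More generally, so does every log smooth pair $(X,\sum\Delta_l)$ such that $X$ is a
complete intersection in $Z$ meeting $Z^\circ$, and each $\Delta_l$ is a smooth divisor
cut out by an effective divisor of $Z$.
\end{thm}

The divisors defining $X$ need not be ample or nef, and $X$ need not be $F$-split. As a
consequence, such a variety $X$ has no vector fields if it is of general type
(Corollary \ref{vf}).

\begin{thm}[Theorems \ref{one} and \ref{ample}]\label{Cthm}
Let $X$ be a smooth projective $F$-split variety. Then there is an ample divisor $H_0$
on $X$ such that the following hold for every simple normal crossing divisor $\Delta$
and every invertible subsheaf $\sO_X(D)\subset\Omega_X^i(\log\Delta)$.
\begin{enumerate}
\item If $i=1$, then $\kappa(X,D)\le1$.
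\item If $i<\dim X$ and $\Delta_l-H_0$ is ample for each component $\Delta_l$ of
$\Delta$, then $\kappa(X,D)\le0$.
\end{enumerate}
\end{thm}

We do not settle Question \ref{Q} completely. For a general $F$-split variety, the case
where $2\le i<\dim X$ and the simple normal crossing boundary is arbitrary remains
open. For log canonical boundaries, which Theorem \ref{BS0} allows, the answer is
negative already on $\PP^3$ (Example \ref{lc}).

The idea of the proofs is to avoid resolving or lifting the boundary. We replace
$\Omega_X^i(\log\Delta)$ by a Koszul complex in which $\Delta$ occurs only through the
line bundles $\sO_X(-\Delta_l)$ and the first jets of its equations. We then replace
$D$ and each $\Delta_l$ by a nef part. This changes the complex, but not at the generic
point, and the new complex has no hypercohomology in degree zero.

Presentations of this kind are classical for hypersurfaces in projective space (see
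\cite{DK} for hyperplane arrangements). The vanishing theorems that we apply to the new
complex are due to Hara \cite{Har} and to Bhatt \cite{Bha}, who builds on
Hochster--Huneke \cite{HH}. Theorem \ref{Cthm} also relies on \cite{JLR}, and its first
part is a short deduction from that paper.

\begin{notation}
Unless stated otherwise, varieties are integral and defined over an algebraically
closed field $k$ of characteristic $p>0$. A \emph{log smooth pair} consists of a smooth
variety and a reduced simple normal crossing divisor. An \emph{alteration} is a
projective, surjective, generically finite morphism from a normal variety. For
$m\in\Z_{\ge0}^r$ and $\Q$-divisors $P_1,\dots,P_r$, we put $|m|=\sum m_l$ and
$m\cdot P=\sum m_lP_l$. The standard basis of $\Z^r$ is $e_1,\dots,e_r$.
\end{notation}

\section{Preliminaries}

\subsection{Koszul complexes}
Let $B_1,\dots,B_r$ be line bundles and $\E$ a vector bundle on a variety $Y$, and let
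$u=(u_l)\colon\bigoplus B_l\to\E$ be a homomorphism. Put
$B^m=\bigotimes B_l^{\otimes m_l}$. We define a complex $K_i(u)$ in degrees
$-i,\dots,0$ by
\[
K_i(u)^{-j}=\bigoplus_{|m|=j}B^m\otimes\textstyle\bigwedge^{i-j}\E .
\]
When $m_l>0$, the component of the differential from the summand $m$ to the summand
$m-e_l$ is the wedge product with $u_l$. The other components are zero. The
construction commutes with pull-back, and it is functorial for compatible maps
$B_l\to B'_l$ and $\E\to\E'$.

\begin{lem}\label{kos}
We have $\mathcal H^0(K_i(u))=\bigwedge^i\Coker u$. If $u$ is injective on every fibre,
then the other cohomology sheaves vanish.
\end{lem}

\begin{proof}
The first assertion is the usual presentation of an exterior power of a quotient. For
the second, we may work locally and write $\E=\bigoplus B_l\oplus\mathcal C$. Then
$\bigoplus_iK_i(u)$ is the tensor product of $\bigwedge^\bullet\mathcal C$ and the $r$
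complexes $\bigoplus_wK_w(\mathrm{id}_{B_l})$. For $w>0$, the complex
$K_w(\mathrm{id}_{B_l})$ consists of a single isomorphism, so it is contractible.
\end{proof}

We use two elementary facts about a bounded complex $K$ of vector bundles on $Y$.
First, the hypercohomology spectral sequence gives
\begin{equation}\label{ss}
H^j(Y,K^{-j})=0\ \text{ for all }j\quad\Longrightarrow\quad\HH^0(Y,K)=0 .
\end{equation}
Second, a class in $\HH^0(Y,K)$ has a \emph{generic value} in $\mathcal H^0(K)_\eta$,
where $\eta$ is the generic point of $Y$. This value is functorial in $K$. If it is
nonzero, it stays nonzero after pull-back to any alteration.

\subsection{A presentation of the logarithmic cotangent bundle}\label{jets}
Let $(Z,E)$ be a log smooth pair, and let $G_1,\dots,G_r$ be arbitrary effective
divisors on $Z$ with local equations $f_1,\dots,f_r$. Introduce symbols
$\rho_1,\dots,\rho_r$. Let
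\[
\J_{Z,E}\subset\Omega_{k(Z)}\oplus\bigoplus_{l=1}^rk(Z)\rho_l
\]
be the subsheaf generated locally by $\Omega_Z(\log E)$ and the elements
$\theta_l=\rho_l-df_l/f_l$. It does not depend on the choice of the $f_l$, and there is
an exact sequence
\begin{equation}\label{ext}
0\to\Omega_Z(\log E)\to\J_{Z,E}\to\sO_Z^{\oplus r}\to0 .
\end{equation}
Hence $\bigwedge^a\J_{Z,E}$ has a filtration whose graded pieces are direct sums of
sheaves $\Omega_Z^{a'}(\log E)$ with $a'\le a$. Since $f_l\rho_l=f_l\theta_l+df_l$,
multiplication by $\rho_l$ defines a map
\[
u_l\colon\sO_Z(-G_l)\to\J_{Z,E}.
\]

We write $\J_Z$ when $E=0$. Suppose that $(Y,E')$ is log smooth and that
$g\colon Y\to Z$ is a morphism whose image lies in no $G_l$. Pull-back of forms,
together with $\rho_l\mapsto\rho_l$, gives a map $g^*\J_Z\to\J_{Y,E'}$. Here the target
is formed with the divisors $g^*G_l$. This map is compatible with the $u_l$.

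\begin{lem}\label{pres}
Let $(X,\Delta)$ be a log smooth pair, and write $\Delta=\sum_{l=1}^r\Delta_l$ with
$\Delta_l$ smooth. Form $\J_X$ with $G_l=\Delta_l$. Then there is an exact sequence of
vector bundles
\[
0\to\bigoplus_l\sO_X(-\Delta_l)\xrightarrow{u}\J_X\to\Omega_X(\log\Delta)\to0 .
\]
In particular, $K_i(u)$ is a resolution of $\Omega_X^i(\log\Delta)$.
\end{lem}

\begin{proof}
The projection that kills the $\rho_l$ maps $\J_X$ onto $\Omega_X(\log\Delta)$. Its
kernel is a vector bundle of rank $r$ containing the image of $u$. At each point $x$,
the vectors $f_l\theta_l+df_l$ are linearly independent, because the $df_l$ with
$f_l(x)=0$ are. So the image of $u$ is the whole kernel. The last assertion follows from
Lemma \ref{kos}.
\end{proof}

\subsection{Vanishing theorems}
The first theorem we need is the Serre dual of Hara's version of Akizuki--Nakano
vanishing.

\begin{thm}[{\cite[Corollary 3.8]{Har}}]\label{hara}
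Let $(Y,E)$ be a projective log smooth pair that lifts to $W_2(k)$, and assume
$p>\dim Y$. Let $A$ be an ample $\Q$-divisor whose fractional part is supported on $E$.
Then
\[
H^j(Y,\Omega_Y^a(\log E)\otimes\sO_Y(-\lceil A\rceil))=0\quad\text{for }a+j<\dim Y.
\]
\end{thm}

Let $Y$ be a normal projective variety, and fix an algebraic closure of $k(Y)$. For a
vector bundle $\E$ on $Y$, put
\[
H^j_+(Y,\E)=\varinjlim H^j(Y',\E|_{Y'}),
\]
where $Y'$ runs over the normalizations of $Y$ in the finite extensions of $k(Y)$.
Define $\HH^j_+$ for bounded complexes of vector bundles in the same way. Short exact
sequences of vector bundles give long exact sequences, and \eqref{ss} holds for $H_+$.

\begin{thm}[{\cite[Propositions 7.2 and 7.3]{Bha}}]\label{bhatt}
Let $M$ be a semiample line bundle on a normal projective variety $Y$. Then
$H^j_+(Y,M)=0$ for $j>0$. If $M$ is also big, then $H^j_+(Y,M^{-1})=0$ for $j<\dim Y$.
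\end{thm}

\subsection{$F$-split varieties}
A variety $X$ is \emph{$F$-split} if $\sO_X\to F_*\sO_X$ has an $\sO_X$-linear
retraction.

\begin{thm}[{\cite[Section 3]{JLR}}]\label{jlr}
Let $X$ be a smooth projective $F$-split variety.
\begin{enumerate}
\item Every quotient sheaf of $T_X$ has pseudo-effective first Chern class.
\item For any polarization, every slope semistable torsion-free sheaf on $X$ is strongly
semistable.
\end{enumerate}
\end{thm}

\begin{cor}\label{slope}
Let $X$ be a smooth projective $F$-split variety of dimension $n$, let $H$ be an ample
divisor, and let $g\colon Y\to X$ be an alteration. If $M$ is a line bundle on $Y$ with
$M\cdot(g^*H)^{n-1}>0$, then $H^0(Y,g^*\Omega_X^a\otimes M^{-1})=0$ for all $a\ge0$.
\end{cor}

\begin{proof}
By Theorem \ref{jlr}, the Harder--Narasimhan factors of $\Omega_X$ are strongly
semistable of slope at most $0$. Strong semistability is preserved by tensor products
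\cite[Theorem 3.23]{RR}, and by pull-back to finite covers. Let $\bar Y\to X$ be the
finite part of the Stein factorization of $g$. It follows that the pull-back of
$\Omega_X^a\subset\Omega_X^{\otimes a}$ to $\bar Y$ has no subsheaf of positive slope.
But $Y\to\bar Y$ is an isomorphism over the complement of a subset of codimension at
least two in $\bar Y$. So a nonzero map $M\to g^*\Omega_X^a$ would give such a subsheaf.
\end{proof}

\section{Bogomolov--Sommese vanishing for complete intersections}

In this section we prove Theorem \ref{B} in a slightly more general form. The proof
uses neither a lifting nor the de Rham complex.

\begin{thm}\label{ci}
Let $X$ be a smooth projective subvariety of a smooth variety $Z$. Assume that the
conormal bundle $N^\vee_{X/Z}$ is a direct sum of line bundles, and that $T_Z|_X$ is
generically generated by global sections. Let $G_1,\dots,G_r$ be effective divisors on
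$Z$ not containing $X$. Assume that each $\Delta_l=G_l|_X$ is smooth and that
$\Delta=\sum\Delta_l$ is a reduced simple normal crossing divisor. Then $(X,\Delta)$
satisfies Bogomolov--Sommese vanishing.
\end{thm}

\begin{proof}
Put $\E=\J_Z|_X$. The map $\E\to\J_X$ is surjective with kernel $N^\vee_{X/Z}$. By
Lemma \ref{pres}, we get an exact sequence of vector bundles
\[
0\to N^\vee_{X/Z}\oplus\bigoplus_l\sO_X(-\Delta_l)\xrightarrow{u}\E\to
\Omega_X(\log\Delta)\to0 .
\]
Write the left-hand term as a sum of line bundles $\bigoplus B_t$. Suppose that
$\kappa(X,D)>i$ and that there is a nonzero element
\[
\omega\in H^0(X,\Omega_X^i(\log\Delta)\otimes\sO_X(-D))
=\HH^0(X,K_i(u)\otimes\sO_X(-D)).
\]

Let $\varphi$ be the rational map given by a multiple of $D$, chosen so that its image
has dimension at least $i+1$. Let $X^\circ$ be a dense open subset on which $\varphi$ is
defined, $\omega$ has no zero, and $T_Z|_X$ is generated by global sections. Choose an
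$(i+1)$-dimensional subvariety of $X$ that meets $X^\circ$ and is generically finite
over its image under $\varphi$. Let $g\colon Y\to X$ be its normalization. Then $g^*D$
is big, and the pull-back of $\omega$ to $\HH^0(Y,g^*(K_i(u)\otimes\sO_X(-D)))$ has
nonzero generic value.

After replacing $Y$ by an alteration, we may assume the following three conditions. Each
of them persists under further alterations.

\smallskip
(a) \emph{There is a generically injective map $\iota\colon g^*\E\to\sO_Y^{\oplus N}$.}
By \eqref{ext}, the bundle $g^*\E^\vee$ is an extension of $g^*(T_Z|_X)$ by
$\sO_Y^{\oplus r}$. Choose finitely many sections that generate $g^*(T_Z|_X)$
generically. The obstructions to lifting them lie in $H^1(Y,\sO_Y)^{\oplus r}$, so they
vanish on a finite cover by Theorem \ref{bhatt}. On that cover $g^*\E^\vee$ is
generically generated, and we dualize.

\smallskip
(b) \emph{There is a nonzero map $A\to g^*\sO_X(D)$ from a semiample and big line bundle
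$A$.} Take $A$ ample. By Kodaira's lemma, there is a nonzero map $A\to g^*\sO_X(p^eD)$
for $e\gg0$. We then compose $g$ with the $e$-th Frobenius morphism of $Y$.

\smallskip
(c) \emph{Each map $g^*B_t\to\sO_Y^{\oplus N}$ factors through a line subbundle
$M_t^{-1}\subset\sO_Y^{\oplus N}$.} These maps are nonzero by (a). So it suffices to
blow up their vanishing ideals and normalize. Note that each $M_t$ is globally
generated.

\smallskip
Let $u'\colon\bigoplus M_t^{-1}\to\sO_Y^{\oplus N}$ be the resulting map. We obtain a
morphism of complexes
\[
g^*(K_i(u)\otimes\sO_X(-D))\longrightarrow K':=K_i(u')\otimes A^{-1}.
\]
At the generic point, $\iota$ is injective and the maps $g^*B_t\to M_t^{-1}$ are
bijective. Hence $\Coker g^*u\to\Coker u'$ is injective there, and so is its $i$-th
exterior power. The image of $\omega$ in $\HH^0(Y,K')$ therefore has nonzero generic
value. Thus $\HH^0_+(Y,K')\ne0$.

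On the other hand, each term of $K'$ is a direct sum of line bundles
$(A\otimes M^m)^{-1}$ with $A\otimes M^m$ semiample and big. Since $i<\dim Y$, Theorem
\ref{bhatt} gives $H^j_+(Y,K'^{-j})=0$ for $0\le j\le i$. So $\HH^0_+(Y,K')=0$ by
\eqref{ss}, a contradiction.
\end{proof}

\begin{cor}\label{vf}
In the situation of Theorem \ref{ci}, if $K_X+\Delta$ is big, then
$H^0(X,T_X(-\log\Delta))=0$.
\end{cor}

\begin{proof}
Put $n=\dim X$. Then
$T_X(-\log\Delta)\cong\Omega_X^{n-1}(\log\Delta)\otimes\sO_X(-K_X-\Delta)$.
\end{proof}

\begin{rem}
The assumption that the $\Delta_l$ come from $Z$ cannot be dropped. The blow-up of
$\PP^2$ at $N$ distinct points is a complete intersection in $\PP^2\times(\PP^1)^N$. When
the points are all the $\mathbb F_p$-points, the vanishing fails for the boundary formed
by the strict transforms of the $\mathbb F_p$-lines \cite[Proposition 11.1]{Lan19}.
\end{rem}

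\section{Bogomolov--Sommese vanishing for $F$-split varieties}

In this section we prove Theorem \ref{Cthm}. For one-forms, the residue shows that only
special components of the boundary can carry poles.

\begin{thm}\label{one}
Let $(X,\Delta)$ be a projective log smooth pair with $X$ $F$-split. If
$\sO_X(D)\subset\Omega_X(\log\Delta)$, then $\kappa(X,D)\le1$.
\end{thm}

\begin{proof}
We may assume that $k$ is uncountable. We may also discard the components of $\Delta$
along which the residue of $\sO_X(D)\to\Omega_X(\log\Delta)$ vanishes. Then
$\sO_X(-D)|_{\Delta_l}$ has a nonzero section $\sigma_l$ for every component $\Delta_l$.
The inclusion $\sO_X(D-\Delta)\subset\Omega_X$ gives a nonzero map
$T_X\to\sO_X(\Delta-D)$. So $\Delta-D$ is pseudo-effective by Theorem \ref{jlr}(1).

Suppose that $\kappa(X,D)\ge2$. Let $S$ be a very general complete intersection surface
of very ample divisors, with $S=X$ if $\dim X=2$. Then $D|_S$ is big, $(\Delta-D)|_S$ is
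pseudo-effective, and $\sigma_l$ vanishes identically on no component of $\Delta_l|_S$.
In particular, $D\cdot C\le0$ for every component $C$ of $\Delta|_S$.

Let $D|_S=P+N$ be the Zariski decomposition, and let $C$ be a component of $\Delta|_S$.
If $C\subset\Supp N$, then $P\cdot C=0$. Otherwise
$0\le P\cdot C=D\cdot C-N\cdot C\le0$. Thus $P\cdot\Delta|_S=0$, and
\[
0\le P\cdot(\Delta-D)|_S=-P^2<0,
\]
a contradiction.
\end{proof}

For forms of higher degree we return to the Koszul complex.

\begin{thm}\label{ample}
Let $X$ be a smooth projective $F$-split variety of dimension $n$. Then there is an ample
divisor $H_0$ with the following property. Let $\Delta$ be a simple normal crossing
divisor such that $\Delta_l-H_0$ is ample for every component $\Delta_l$. If
$\sO_X(D)\subset\Omega^i_X(\log\Delta)$ with $i<n$, then $\kappa(X,D)\le0$.
\end{thm}

\begin{proof}
Fix an ample divisor $H$. For $0\le a\le n$, resolve the dual of $\Omega_X^a$ by sums of
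line bundles and dualize. This gives exact sequences of vector bundles
\begin{equation}\label{res}
0\to\E_{a,t}\to\sO_X(b_{a,t}H)^{\oplus N_{a,t}}\to\E_{a,t+1}\to0\qquad(0\le t\le n),
\end{equation}
with $\E_{a,0}=\Omega_X^a$ and $b_{a,t}>0$. Put $H_0=(\max b_{a,t})H$.

Suppose that $\kappa(X,D)\ge1$, and take two linearly independent sections of a multiple
$cD$. On a finite cover they have $c$-th roots, which are sections of the pull-back of
$\sO_X(D)$. Resolve the pencil spanned by these roots. We obtain an alteration
$g\colon Y\to X$ and a globally generated line bundle $M\subset g^*\sO_X(D)$ with
$M\cdot(g^*H)^{n-1}>0$.

Let $u$ be as in Lemma \ref{pres}, and put $K=g^*K_i(u)\otimes M^{-1}$. The term $K^{-j}$
has a filtration whose graded pieces are sums of bundles
\[
g^*(\Omega_X^a\otimes\sO_X(-m\cdot\Delta))\otimes M^{-1},\qquad|m|=j .
\]
We claim that $H^j_+$ of each of these bundles vanishes. For $j=0$, this is Corollary
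\ref{slope} applied to the finite covers of $Y$. For $1\le j\le i$, every
$m\cdot\Delta-b_{a,t}H$ is ample. Hence $g^*\sO_X(m\cdot\Delta-b_{a,t}H)\otimes M$ is
semiample and big, and its inverse has no $H_+$ in degrees less than $n$ by Theorem
\ref{bhatt}. The claim now follows from \eqref{res}.

By \eqref{ss}, we get
$H^0_+(Y,g^*\Omega^i_X(\log\Delta)\otimes M^{-1})=\HH^0_+(Y,K)=0$. This contradicts the
inclusion $M\subset g^*\Omega_X^i(\log\Delta)$.
\end{proof}

The next example is a variant of Koll\'ar's construction \cite{Kol}. It shows that
Question \ref{Q} has a negative answer for log canonical boundaries in every
characteristic.

\begin{eg}\label{lc}
Put $d=p(p+1)$, let $h(x_1,x_2,x_3)$ be a general form of degree $d$, and let
$S\subset\PP^3$ be defined by $f=x_0^d+h$. At a given point of $\PP^2$, having a
degenerate critical point imposes three conditions on $h$, and so does having a critical
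point with value zero. Thus $h$ has only nondegenerate critical points, and $h\ne0$ at
each of them.

The singular points of $S$ lie over these critical points, so they satisfy $x_0\ne0$. At
each of them, $S$ has the formal equation $w^p+y_1y_2=0$. Its $(p-1)$-st power contains
the monomial $(y_1y_2)^{p-1}$. By Fedder's criterion $(\PP^3,S)$ is $F$-pure, and hence
log canonical \cite{HW}.

Now put
\[
\eta=x_1\,dx_2\wedge dx_3-x_2\,dx_1\wedge dx_3+x_3\,dx_1\wedge dx_2 .
\]
Its contraction with the Euler vector field is zero. Since $p$ divides $d$, we have
$df=dh$, and Euler's identity gives $df\wedge\eta=0$. Therefore $\eta/f$ has logarithmic
poles along $S$ and defines an inclusion
\[
\sO_{\PP^3}(d-3)\subset\Omega^{[2]}_{\PP^3}(\log S).
\]
This subsheaf has Iitaka dimension $3$.
\end{eg}

\section{Bogomolov--Sommese vanishing for varieties of Fano type}

In this section we prove Theorem \ref{A}. We begin with a criterion. Note that it does
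not require $g^*\Delta$ to lift, to be reduced, or to meet $E$ transversally.

\begin{prop}\label{crit}
Let $(X,\Delta)$ be a projective log smooth pair with components
$\Delta_1,\dots,\Delta_r$, let $D$ be a divisor on $X$, and let
$\omega\in H^0(X,\Omega^i_X(\log\Delta)\otimes\sO_X(-D))$. Let $(Y,E)$ be a projective
log smooth pair that lifts to $W_2(k)$, with $i<\dim Y<p$. Let $g\colon Y\to X$ be a
morphism whose image is not contained in $\Delta$. Suppose that there are effective
$\Q$-divisors $N_0,N_1,\dots,N_r$ supported on $E$ such that
\begin{enumerate}
\item $A:=g^*D-N_0$ is ample, and
\item $P_l:=g^*\Delta_l-N_l$ is nef and effective for $1\le l\le r$.
\end{enumerate}
Then the pull-back of $\omega$ to $Y$, as a twisted rational differential form, is zero.
\end{prop}

\begin{proof}
We may assume that $g(Y)\not\subset\Supp D$. Form $\J=\J_{Y,E}$ with the divisors
$g^*\Delta_l$, as in Section \ref{jets}.

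We first check that $\rho_l$ is a global section of $\J(\lfloor P_l\rfloor)$. Locally
$\rho_l=\theta_l+df/f$, where $f$ is an equation of $g^*\Delta_l$. At the generic points
of $E$, the form $df/f$ lies in $\Omega_Y(\log E)$, and $\lfloor P_l\rfloor\ge0$. Any
other pole of $df/f$ is simple and lies along a component of $g^*\Delta_l$ that is not
in $E$. Such a component has coefficient at least one in $P_l$. This proves the claim.

Now put
\[
K'^{-j}=\bigoplus_{|m|=j}\Bigl(\textstyle\bigwedge^{i-j}\J\Bigr)
\bigl(-\lceil A+m\cdot P\rceil\bigr)\qquad(0\le j\le i).
\]
When $m_l>0$, we have
\[
\lceil A+m\cdot P\rceil\ge\lceil A+(m-e_l)\cdot P\rceil+\lfloor P_l\rfloor .
\]
So the wedge product with $\rho_l$ maps the summand $m$ into the summand $m-e_l$. These
maps make $K'$ a complex. At the generic point, its cohomology in degree zero is
\[
\textstyle\bigwedge^i\bigl(\J_\eta/\langle\rho_1,\dots,\rho_r\rangle\bigr)
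=\Omega^i_{k(Y)} .
\]

Let $u$ be as in Lemma \ref{pres}. Since the $N_l$ are effective, we have
$\lceil A+m\cdot P\rceil\le g^*(D+m\cdot\Delta)$. Hence the map $g^*\J_X\to\J$ induces a
morphism of complexes
\[
g^*(K_i(u)\otimes\sO_X(-D))\longrightarrow K'.
\]
By Lemma \ref{pres}, we may regard $\omega$ as an element of
$\HH^0(X,K_i(u)\otimes\sO_X(-D))$. The generic value of its image in $\HH^0(Y,K')$ is the
pulled-back form in $\Omega^i_{k(Y)}$. It therefore suffices to show that
$\HH^0(Y,K')=0$.

The bundle $K'^{-j}$ has a filtration whose graded pieces are sums of sheaves
\[
\Omega_Y^a(\log E)\otimes\sO_Y(-\lceil A+m\cdot P\rceil),\qquad a\le i-j.
\]
Here $A+m\cdot P$ is ample, its fractional part is supported on $E$, and
$a+j\le i<\dim Y$. Theorem \ref{hara} gives $H^j(Y,K'^{-j})=0$, and we conclude by
\eqref{ss}.
\end{proof}

A smooth complex variety of Fano type is a Mori dream space \cite[Corollary 1.3.2]{BCHM}.
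It satisfies $H^1(\sO)=H^2(\sO)=0$ by Kawamata--Viehweg vanishing. So Theorem \ref{A} is a
special case of the following. Its proof shows that finitely many families of pairs
$(Y,E)$ suffice for all $\Delta$ and $D$.

\begin{thm}\label{main}
Let $X$ be a smooth complex projective Mori dream space with
$H^1(X,\sO_X)=H^2(X,\sO_X)=0$. Let $\mathcal X\to\Spec R$ be a model of $X$ over a
finitely generated subring $R\subset\C$. Then there is a dense open subset
$U\subset\Spec R$ such that $(X_s,\Delta)$ satisfies Bogomolov--Sommese vanishing for
every geometric point $s$ of $U$ of positive characteristic and every simple normal
crossing divisor $\Delta$ on $X_s$.
\end{thm}

\begin{proof}
Put $n=\dim X$. By Chevalley's theorem, we may enlarge $R$ and shrink $\Spec R$ finitely
many times. In particular, we assume that $R$ is smooth over $\Z$ and that $n!$ is
invertible in $R$. Below, $s\colon\Spec k\to\Spec R$ is a geometric point of
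characteristic $p>0$. We use the same letters for divisors and morphisms over $R$ and for
their fibres.

\medskip
\emph{Step 1: Zariski decompositions on the fibres.}
By \cite[Proposition 1.11]{HK}, there are finitely many birational contractions
$X\dashrightarrow Z_a$ onto normal projective varieties such that the pseudo-effective
cone of $X$ is the union of rational polyhedral cones $\mathcal C_a$. The cone
$\mathcal C_a$ is generated by the divisors contracted by $X\dashrightarrow Z_a$ and by
the pull-backs of finitely many base point free divisors on $Z_a$.

Take a smooth projective variety $W$ with birational morphisms $\pi\colon W\to X$ and
$h_a\colon W\to Z_a$ resolving all these maps. Every $\pi$-exceptional divisor is
$h_a$-exceptional. By the negativity lemma, the generators $C_t$ $(t\in T_a)$ of
$\mathcal C_a$ satisfy
\[
\pi^*C_t\sim M_t+F_t,
\]
where $M_t$ is the pull-back of a base point free divisor on $Z_a$, possibly zero, and
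$F_t$ is effective and $h_a$-exceptional. For $T\subset T_a$, put $M_T=\sum_{t\in T}M_t$
and $d_T=\kappa(W,M_T)$.

Spread these data out over $R$. We may assume that all the properties of $W$, $Z_a$,
$\pi$, $h_a$, $M_t$ and $F_t$ just listed hold on every geometric fibre, and that $X_s$
is smooth with $H^1(X_s,\sO_{X_s})=0$. The Iitaka dimension of a base point free divisor
is determined by intersection numbers, so $\kappa(W_s,M_T)=d_T$.

Since $Z_{a,s}$ is normal, adding an effective $h_a$-exceptional divisor to a divisor
pulled back from $Z_{a,s}$ does not change its global sections. Hence the following
holds on $X_s$, and also on $X$.

\smallskip
\noindent$(*)$ \emph{Let $B$ be a $\Q$-divisor with $B\sim_\Q\sum_{t\in T}c_tC_t$, where
$T\subset T_a$ and $c_t\in\Q_{>0}$. Then $\kappa(B)=d_T$, and $\pi^*B-\sum c_tF_t$ is
semiample. If $B$ is effective, then so is $\pi^*B-\sum c_tF_t$.}

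\medskip
\emph{Step 2: every effective divisor on $X_s$ has the form in $(*)$.}
Since $H^2(X,\sO_X)=0$, we have $\rho(X)=b_2(X)=b_2(X_s)\ge\rho(X_s)$. Intersection
numbers are constant in the family, so a basis of $N^1(X)_\Q$ stays numerically
independent on $X_s$. As $H^1(\sO)=0$ on both varieties, specialization identifies
$\Pic(X)_\Q$ with $\Pic(X_s)_\Q$.

Let $\mathcal C=\bigcup\mathcal C_a$ be the pseudo-effective cone of $X$. A rational class
on the boundary of $\mathcal C$ is not big on $X$. By $(*)$, it is not big on $X_s$
either. Suppose that an effective divisor on $X_s$ has its class outside $\mathcal C$.
Join that class by a segment to the class of a relatively ample divisor on $\mathcal X$.
The segment meets the boundary of $\mathcal C$ in a rational class that is big on $X_s$.
This is a contradiction.

\medskip
\emph{Step 3: finitely many families of liftable pairs.}
Fix a projective embedding of $W$ over $R$. Let $T\subset T_a$ satisfy $d_T\ge1$. Let
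$\mathbb A_T$ be the affine space over $R$ of $(n-d_T)$-tuples of linear forms. For a
point $v$ of $\mathbb A_T$, let $Y'_v$ be the corresponding linear section of $W$.

At the generic point of $\mathbb A_T$, this section is a smooth, geometrically integral
variety of dimension $d_T$ over a field of characteristic zero. It lies in no $F_t$, and
$M_T$ is big on it. By Kodaira's lemma and resolution of singularities, it has a
projective birational model $Y$, dominating it, with
\begin{itemize}
\item a simple normal crossing divisor $E$ that contains the preimage of $\Supp F_t$ for
every $t\in\bigcup_bT_b$, and
\item an effective $\Q$-divisor $G$ supported on $E$ such that $M_T|_Y-G$ is ample.
\end{itemize}
Spread $(Y,E,G)$ out over a dense open subset $V_T\subset\mathbb A_T$. We choose $V_T$
such that $(Y,E)$ is a projective log smooth family over it, and such that for every
geometric point $v$ of $V_T$ the morphism $Y_v\to Y'_v$ is birational and the two
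conditions above hold.

There are only finitely many sets $T$. We may therefore shrink $\Spec R$ so that every
$V_T\to\Spec R$ is surjective, and we take $U=\Spec R$. Since $V_T$ is smooth over $\Z$,
every $k$-point $v$ of $V_T$ lifts to $W_2(k)$. Hence so does the pair $(Y_v,E_v)$.

\medskip
\emph{Step 4: conclusion.}
Let $\Delta=\sum\Delta_l$ be a simple normal crossing divisor on $X_s$. Suppose that
$\kappa(X_s,D)>i$ and that
\[
0\ne\omega\in H^0(X_s,\Omega^i_{X_s}(\log\Delta)\otimes\sO_{X_s}(-D)).
\]
By Step 2, we can write $D\sim_\Q\sum_{t\in T}c_tC_t$ as in $(*)$. Then $d_T>i$.

Let $W^\circ\subset W_s$ be a dense open subset, disjoint from $\pi^{-1}(\Delta)$, on
which the form $\pi^*\omega$ has no zero. The incidence variety
$\{(x,v)\mid x\in Y'_v\}\subset W_s\times\mathbb A_{T,s}$ is a vector bundle over $W_s$,
so it is irreducible. It dominates $\mathbb A_{T,s}$. Consider the pairs $(x,v)$ such
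that $x\in W^\circ$, the tangent space $T_xY'_v$ has dimension $d_T$, and $\pi^*\omega$
is nonzero on $T_xY'_v$. They form an open subset. This subset is nonempty, because
$i\le d_T$ and every $d_T$-dimensional subspace of $T_xW_s$ is the tangent space of some
linear section.

So for a general $k$-point $v$ of $V_{T,s}$, the morphism $g\colon Y_v\to X_s$ has image
not contained in $\Delta$, and it pulls $\omega$ back to a nonzero form.

By Step 2, we can also write $\Delta_l\sim_\Q\sum_tc_{l,t}C_t$ as in $(*)$, with a cone
that depends on $l$. Put $\varepsilon=\min_{t\in T}c_t$, and define
\[
N_0=\sum_{t\in T}c_tF_t|_{Y_v}+\varepsilon G_v,\qquad
N_l=\sum_tc_{l,t}F_t|_{Y_v}\quad(l\ge1).
\]
These $\Q$-divisors are effective and supported on $E_v$. The divisor
\[
g^*D-N_0\sim_\Q\sum_{t\in T}(c_t-\varepsilon)M_t|_{Y_v}+\varepsilon(M_T|_{Y_v}-G_v)
\]
is ample. By $(*)$, the divisor $\pi^*\Delta_l-\sum_tc_{l,t}F_t$ is semiample and
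effective. Its support lies in $\pi^{-1}(\Delta)$, which does not contain the image of
$Y_v$. So its pull-back $g^*\Delta_l-N_l$ is nef and effective.

Finally, $i<\dim Y_v\le n<p$, and $(Y_v,E_v)$ lifts to $W_2(k)$. Proposition \ref{crit}
now shows that $\omega$ pulls back to zero on $Y_v$. This contradicts the choice of $v$.
\end{proof}

\end{document}
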